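\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}

\title{A Cheeger-Type Theorem for Synchronous\\ Pebble Motion on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case makespan of synchronous pebble motion on every fully occupied graph, up to a polylogarithmic factor. For an $n$-vertex graph $G$, let $\tau$ be the least number such that deleting any $k$ vertices leaves a 2-edge-connected component with at least $n-\tau k$ vertices. Let $g$ be the least number such that every edge lies on a cycle of length at most $g$. Whenever all permutations are reachable, the worst-case makespan is $\widetilde\Theta(\tau n/(n-g))$. No assumption is made on degrees, connectivity, or expansion. At minimum degree at least three the formula reduces to $\widetilde\Theta(\tau)$, so a single cut parameter determines the routing time. It follows that the largest makespan among $k$-connected graphs is $\widetilde\Theta(n/k)$ for $3\le k\le n/2$, which closes, up to logarithms, a quadratic gap left by McManamon and Yu. The proof packs disjoint subgraphs that can operate independently although their cycles share the rest of the graph.
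\end{abstract}

\section{Introduction}

Place one labeled pebble on every vertex of a graph $G$. In a round of synchronous pebble motion, any number of pebbles may cross one edge each, provided that no two end on the same vertex or use the same edge. A round is therefore a rotation of vertex-disjoint cycles. This is the fully occupied case of the standard model of Multiagent Path Finding \cite{Stern}, and its upper bounds apply to every smaller number of pebbles. Let $\Rot(G)$ be the number of rounds needed for the hardest permutation. Yu and Rus~\cite{YR} proved that $\Rot(G)=O(n^2)$ whenever it is finite. McManamon and Yu~\cite{MY} studied how $\Rot(G)$ depends on connectivity, expansion, and cycle structure, and obtained bounds for several graph families.

Two effects distinguish this problem from ordinary network routing. First, an edge is useful only while a whole cycle through it rotates, and the cycles needed by different edges may compete for a few vertices. Even an expander can have linear makespan for this reason (Remark~\ref{rem:hub}). Second, pebbles on a long cycle travel together, so moving them far need not separate them. We show that these two effects account for the makespan of every graph.

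\paragraph{Main results and methods}
Theorem~\ref{thm:main} gives the formula for $\Rot(G)$, and Table~\ref{tab:main} lists its principal cases. The lower bounds are short. The upper bound has four components.
\begin{itemize}
\item \emph{A cut criterion.} It suffices to find, across each cut, many disjoint 3-cycles of which any subset can be performed quickly (Theorem~\ref{thm:criterion}).
\item \emph{Packing.} We find many disjoint connected subgraphs whose paths can be closed into cycles through the rest of $G$ with low congestion (Theorem~\ref{thm:packing}). The closing paths may change at every step. This is what accommodates vertices of large degree.
\item \emph{Evacuation.} Random rotations in these subgraphs move many pebbles out of any prescribed set, in small groups that can be switched on separately (Proposition~\ref{prop:evac}).
\item \emph{Separation.} Switching on a random half of the groups leaves pebbles from both sides of the cut together in larger subgraphs, where they can be exchanged (Section~\ref{sec:sep}).
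\end{itemize}

\paragraph{Related work: rotations}
The closest work is \cite{MY}. Its principal upper bounds simulate a schedule of edge swaps layer by layer. For $k$-connected graphs it proves the upper bound $O(\min\{n^2/k,\,(n/k)^2\log n/\log\log n\})$, gives examples needing $\Omega(n/k)$ rounds, and asks for the correct order. Our lower bounds extend its separator and chord-span obstructions. The latter originates in the quadratic example of Foerster et~al.~\cite{Foerster}. Our upper bound does not simulate a swap schedule.

\paragraph{Related work: cuts and routing}
Leighton and Rao~\cite{LR} showed that sparse cuts determine uniform multicommodity flow up to a logarithmic factor. Expansion bounds for routing by swaps are due to Alon, Chung, and Graham~\cite{ACG} and Nenadov~\cite{Nenadov}. Our cut criterion combines the potential argument of Khandekar, Rao, and Vazirani~\cite{KRV} with two-phase routing \cite{VB}, the route--exchange--undo scheme of \cite{ACG}, and a correlation inequality modeled on that for the exclusion process \cite{Liggett}.

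\paragraph{Related work: combinatorial tools}
Several auxiliary steps adapt familiar arguments: $st$-numberings \cite{LEC}, cycles meeting all large connected sets \cite{BBR}, spanning trees with many leaves \cite{KW}, greedy spanners \cite{Alt}, exponential weights for routing \cite{Aspnes}, the harmonic bound for greedy covering \cite{Chvatal}, and the partition of a tree into pieces to find short cycles \cite{PY}. We prove the versions that we need.

\paragraph{Organization}
Section~\ref{sec:model} states the results, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:banks} gives the cut criterion, and Section~\ref{sec:single} studies one subgraph at a time. Sections~\ref{sec:packing}--\ref{sec:sep} contain the parallel construction and are the core of the paper. Section~\ref{sec:cons} derives consequences, and Section~\ref{sec:open} lists what remains open.

\section{Model and Principal Results}\label{sec:model}

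Graphs are finite and simple, and $G=(V,E)$ has $n$ vertices. A permutation $\pi$ of $V$ moves the pebble at $v$ to $\pi(v)$. A \emph{round} rotates some vertex-disjoint cycles by one position each. The \emph{cost} of $\pi$ is the least number of rounds with product $\pi$; it equals the cost of $\pi^{-1}$. Thus $\Rot(G)$ is the largest cost of a permutation. The graph is \emph{universally routable} if $\Rot(G)<\infty$. For $n\ge4$ this holds exactly when $G$ is connected, bridgeless, not a cycle, and contains an even cycle \cite{YR}.

A \emph{2-edge-component} is a component that remains after all bridges are deleted. Let $b(H)$ be the largest order of a 2-edge-component of $H$, with $b(H)=0$ if $H$ has no vertices. For a connected bridgeless graph, define
\[
 \tau(G)=\max_{\emptyset\ne X\subseteq V}\frac{n-b(G-X)}{|X|},\qquad
 g(G)=\max_{e\in E}\ \min_{\text{cycles }Z\ni e}|Z|,\qquad s(G)=n-g(G).
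\]
Then $1\le\tau\le n$, and $s\ge1$ unless $G$ is a cycle. We use $\tau$ through the following property, which also holds for $X=\emptyset$:
\begin{equation}\label{eq:tau}
 \text{at most $\tau|X|$ vertices of $G$ lie outside a largest 2-edge-component of $G-X$.}
\end{equation}
The symbols $\widetilde O$ and $\widetilde\Theta$ hide fixed powers of $\log n$.

\begin{theorem}[Makespan of an arbitrary graph]\label{thm:main}
There is an absolute constant $C$ such that every universally routable graph on $n\ge4$ vertices satisfies
\[
 \max\left\{\frac{\tau}{4},\frac{g^2}{128\,s}\right\}\le\Rot(G)\le\left(\tau+\frac{g^2}{s}\right)(\log_2n)^C.
\]
Consequently $\Rot(G)=\widetilde\Theta(\tau n/s)$.
\end{theorem}

\begin{corollary}[Principal cases]\label{cor:main}
Let $G$ be connected and bridgeless, with minimum degree at least three.
\begin{enumerate}
\item $\Rot(G)=\widetilde\Theta(\tau(G))$.
\item If $G$ is $k$-connected with $k\ge3$, then $\Rot(G)=\widetilde O(n/k)$. For $3\le k\le n/2$, the maximum over $k$-connected graphs is $\widetilde\Theta(n/k)$.
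\item If $G$ has maximum degree $d$, and at least $\gamma|S|$ edges leave every set $S$ with $|S|\le n/2$, then $\Rot(G)=\widetilde O(d/\gamma)$.
\end{enumerate}
\end{corollary}

\begin{table}[t]
\caption{Principal bounds. In the last row $d\ge3$, and $\lambda$ bounds the absolute values of the nontrivial adjacency eigenvalues.}
\label{tab:main}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Graph family & Bound in \cite{YR,MY} & This paper & Scope\\
\midrule
Universally routable & $O(n^2)$ & $\widetilde\Theta(\tau n/s)$ & every graph\\
$k$-connected, $3\le k\le n/2$ & $\widetilde O((n/k)^2)$ & $\widetilde\Theta(n/k)$ & class maximum\\
Bridgeless $d$-regular & $\widetilde O((n/d)^2)$ if $d\ge d_0$, $\lambda<d/72$ & $\widetilde O(d/(d-\lambda))$ & upper bound\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Proof dependencies and scope}
The upper bound uses three published results.
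\begin{description}
\item[(F1) Theta identity \cite{YR}.] Suppose three internally disjoint paths join the same two vertices. The transposition across the first edge of any of them is a product of three rotations in their union.
\item[(F2) Confluent flows \cite{Chen}.] Suppose the vertex demands of a digraph can be routed fractionally to $k$ sinks with at most $c$ units at every vertex, its own demand included. Then all demand is covered by disjoint trees, one rooted at each sink, each containing at most $(1+\ln k)c$ units.
\item[(F3) Balanced crown decomposition \cite{Casel}.] For an integer $2\le w\le n$, a connected graph has a vertex partition $V=V_1\cup X\cup V_2$ with no $V_1$--$V_2$ edges and with the following properties. The components on $V_1$ have fewer than $w$ vertices. The set $V_1\cup X$ splits into $|X|$ connected sets of size at least $w$. The set $V_2$ splits into connected sets of size between $w$ and $3w$.
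\end{description}
Put $L=\lceil\log_2n\rceil$. We also use an elementary fact.
\begin{description}
\item[(F4)] A graph on $k\le n$ vertices with no cycle of length at most $2L+1$ has at most $2k$ edges. Otherwise it has a subgraph of minimum degree three, whose balls of radius $L$ have more than $n$ vertices.
\end{description}
We write $a\lesssim b$ for $a\le L^{O(1)}b$. If a hypothesis uses this notation, the exponents in the conclusion depend only on the exponents in the hypothesis. For the upper bound we assume that $n$ is large, since finitely many graphs can be absorbed into $C$. We do not optimize $C$, and we claim no improvement of the explicit logarithmic exponents in \cite{MY}.

\section{Lower Bounds}\label{sec:lower}

\begin{proposition}[Cycle bottleneck]\label{prop:lowtau}
$\Rot(G)\ge\tau/4$.
\end{proposition}
\begin{proof}
Fix a nonempty $X\ne V$; the set $X=V$ contributes only the ratio $1$. A centroid of the largest tree in the bridge forest of $G-X$ gives a 2-edge-component $W$ such that every component of $G-X-W$ has at most $n/2$ vertices. Each of these components has at most one edge to $W$. Partition $V$ into classes: the set $W$, these components, and the singletons of $X$.

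A cycle avoiding $X$ stays in one class, and a path in $G-X$ changes class at most twice. Hence a round changes the class of at most $4|X|$ pebbles. If $|W|\le n/2$, some permutation changes the class of all $n$ pebbles. Otherwise some permutation changes the class of $2(n-|W|)$ pebbles. Both numbers are at least $n-b(G-X)$.
\end{proof}

\begin{proposition}[Long-cycle obstruction]\label{prop:lowg}
$\Rot(G)\ge g^2/(128s)$.
\end{proposition}
\begin{proof}
Let $e=uv$ attain $g$, and let $Z$ be a shortest cycle through $e$. Give a vertex $x$ the level $\min\{\dist_{G-e}(u,x),g-1\}$, read modulo $g$. Every edge changes the level by at most one, and $Z$ has one vertex in each level. In a round, the net number of pebbles passing from level $i$ to level $i+1$ is the same for all $i$. Call it $f$. Since $e$ is the only edge between levels $g-1$ and $0$, we have $|f|\le1$.

All but $4s$ vertices lie in a singleton level whose two neighboring levels are singletons. A pebble at such a vertex changes level by exactly $f$, and any other pebble deviates from $f$ by at most two. After $T$ rounds there is therefore a common shift $c$ from which the level changes deviate by at most $8sT$ in total.

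Reflect $Z$, sending level $i$ to level $-i$. For each $t\ge0$, at most $4t+2$ residues $i$ have $-2i$ within distance $t$ of $c$. Hence
$8sT\ge\sum_{t\ge0}\max\{g-4t-2,0\}\ge(g^2-4)/8\ge g^2/16$.
\end{proof}

\begin{lemma}[The two forms agree]\label{lem:forms}
We have $g=O(\tau L)$, and $\tau+g^2/s=\widetilde\Theta(\tau n/s)$.
\end{lemma}
\begin{proof}
Let $e=uv$ attain $g$, and let $U_i$ be the ball of radius $i$ about $u$ in $G-e$. While $|U_{i+1}|\le n/2$, property \eqref{eq:tau} for $X=\{u\}\cup(U_{i+1}\setminus U_i)$ gives $|U_i|\le2\tau|U_{i+1}\setminus U_i|$. So the balls about $u$ and $v$ both exceed $n/2$ at radius $O(\tau L)$. Now $\tau n/s=\tau+\tau g/s$ and $g^2/s\lesssim\tau g/s$. Conversely, $\tau g/s$ is at most $\tau$ if $g\le n/2$, and at most $2g^2/s$ otherwise.
\end{proof}

\section{Banks and a Cut Criterion}\label{sec:banks}

A \emph{bank of cost $T$} is a family of disjoint vertex triples with the following property. Every permutation that acts on each triple as a 3-cycle or as the identity, and fixes all other vertices, has cost at most $T$. A triple \emph{crosses} $S$ if it meets both $S$ and its complement.

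\begin{lemma}[Insertion]\label{lem:insert}
Suppose a schedule of $T$ rounds has produced the permutations $\pi_1,\pi_2,\ldots$ at successive checkpoints. Let $\mathcal M_i$ be a bank of cost $T_i$. If the triples of all the families $\pi_i^{-1}(\mathcal M_i)$ are disjoint, then they form a bank of cost $2T+\sum_iT_i$.
\end{lemma}
\begin{proof}
Insert an element $\gamma_i$ of $\mathcal M_i$ at checkpoint $i$. After the schedule, run its original rounds in reverse. The result is the product of the permutations $\pi_i^{-1}\gamma_i\pi_i$.
\end{proof}

We name pebbles by their initial positions. To build a bank, it is then enough to make disjoint triples of pebbles visit places where they can be rotated. In particular, banks on disjoint vertex sets can be united, and the image of a bank under a cheap permutation is a bank.

For a permutation $\pi$, let $A_\pi$ be the transition matrix that sends $v$ to each of $v,\pi(v),\pi^2(v)$ with probability $1/3$.

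\begin{lemma}[Mixing]\label{lem:mix}
Let $\mathcal F$ be a set of permutations, and let $1/\delta\lesssim1$. Suppose that every $S$ with $|S|\le n/2$ has some $\pi\in\mathcal F$ with $|\pi(S)\setminus S|\ge\delta|S|$. Then there are $\pi_1,\ldots,\pi_q\in\mathcal F$, with $q\lesssim1$, such that all entries of $A_{\pi_1}\cdots A_{\pi_q}$ lie in $[1/(2n),3/(2n)]$.
\end{lemma}
\begin{proof}
We first show that every $f:V\to\mathbb R$ with sum zero has some $\pi\in\mathcal F$ with
\begin{equation}\label{eq:energy}
 \sum_v\bigl(f(v)-f(\pi v)\bigr)^2\gtrsim\|f\|^2.
\end{equation}
Subtract a median and change the sign if necessary. The positive values $a_1\ge a_2\ge\cdots$, continued by zeros, then satisfy $\sum a_i^2\ge\|f\|^2/2$, and at most $n/2$ are nonzero. Some $k$ has $ka_k^2\ge\|f\|^2/(2L+2)$. If $a_i>0$, apply the hypothesis to the $i$ highest vertices. At least $\delta i/2$ of them are sent to rank at least $i'=i+1+\lfloor\delta i/2\rfloor$. Starting from $k$, the iteration $i\mapsto i'$ reaches a zero within $O(L/\delta)$ steps. One step has $a_i-a_{i'}=\Omega(\delta a_k/L)$, and this gives \eqref{eq:energy}.

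Let $P$ be the product constructed so far. Put $p_v=(P(u,v)-1/n)_{u\in V}$ and $\Psi=\sum_v\|p_v\|^2$. Project these vectors on a standard Gaussian vector to obtain $f$. With probability at least $1/12$ we have $\|f\|^2\ge\Psi/2$, by the Paley--Zygmund inequality. With probability $1-o(1)$ we have $(f(u)-f(v))^2\le O(L)\|p_u-p_v\|^2$ for all $u,v$. So \eqref{eq:energy} supplies $\pi$ with $\sum_v\|p_v-p_{\pi v}\|^2\gtrsim\Psi$. Replacing $P$ by $PA_\pi$ lowers $\Psi$ by at least one ninth of this sum. After polylogarithmically many steps, $\Psi\le1/(4n^2)$.
\end{proof}

\begin{theorem}[Cut criterion]\label{thm:criterion}
Suppose that for every $S$ with $|S|\le n/2$ there is a bank of cost $T$ with $\gtrsim|S|$ triples crossing $S$. Then every even permutation has cost $\lesssim T$.
\end{theorem}
\begin{proof}
Rotating a crossing triple moves a pebble out of $S$, so Lemma~\ref{lem:mix} applies. It gives banks $\mathcal M_1,\ldots,\mathcal M_q$. Let $Q$ be obtained by applying an independent uniform rotation to every triple of $\mathcal M_1$, then of $\mathcal M_2$, and so on. One pebble performs a Markov chain, which we call a \emph{walk}. Its overall transition matrix $P$ has entries in $[1/(2n),3/(2n)]$.

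For $f\ge0$ and $u\ne v$ we have $\E f(Qu)f(Qv)\le Pf(u)\,Pf(v)$. For one layer, this follows from independence and the inequality $3(ab+bc+ca)\le(a+b+c)^2$. Induction on the layers gives the general case. Taking $f$ to be the indicator of $\{z,z'\}$ yields
\begin{equation}\label{eq:pair}
 \Pr(Qu=z,\ Qv=z')\le9/n^2.
\end{equation}
Two walks \emph{collide} if they enter some layer at the same vertex or in the same triple. The layers are doubly stochastic. Hence, for fixed $z$, the collision probabilities of independent walks from $z$ and $z'$ sum to at most $3q$ over $z'$.

Take distinct $u_1,\ldots,u_k$ and distinct $v_1,\ldots,v_k$, where $k\le n/(2000q)$. Let $Q'$ be an independent copy of $Q$. Independently for each $i$, choose a walk $\omega_i$ from $Qu_i$, and then a walk $\omega_i'$ from $Q'v_i$ conditioned to end where $\omega_i$ ends. The law of $\omega'_i$ is at most three times that of an unconditioned walk. By \eqref{eq:pair}, the walks $\omega_i,\omega_j$ collide with probability at most $27q/n$, and $\omega'_i,\omega'_j$ with probability at most $243q/n$. Each index is thus free of collisions with probability at least $5/6$. The walks $\omega_i$ of the free indices are realized simultaneously by one product $\alpha$ of bank elements, and their walks $\omega'_i$ by another product $\alpha'$. The permutation $Q'^{-1}\alpha'^{-1}\alpha Q$ costs at most $4qT$ and sends $u_i$ to $v_i$ for each free $i$.

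Fix a bank $\mathcal M_0$ with $\gtrsim n$ triples. By the preceding paragraph, at least half of any $n/L^{O(1)}$ disjoint triples can be carried onto triples of $\mathcal M_0$. We rotate them there and undo the transport. Repetition performs any product of disjoint 3-cycles at cost $\lesssim T$. Finally, if an even permutation $\pi$ moves $j>0$ points, its support contains $\lfloor j/3\rfloor\ge1$ disjoint triples of the form $\{v,\pi(v),z\}$. Composing with 3-cycles on them fixes each such $v$. After $O(L)$ repetitions no point is moved.
\end{proof}

\section{Rotations in a Single Subgraph}\label{sec:single}

Throughout this section $H$ is connected and bridgeless, with at least three vertices.

\subsection{Circuits and tapes}

Choose a \emph{base} vertex $x$ and root the block tree of $H$ at $x$. The blocks containing $x$ have depth zero, and the \emph{root} of a block is its vertex closest to $x$. An orientation of some edges of a block is \emph{admissible} if every vertex lies on a directed cycle and every directed cycle contains the root.

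\begin{lemma}[Orientation]\label{lem:orient}
Let $B$ be 2-connected, with vertex partition $\{x\},\{r\},Y_1,Y_2$. Suppose both sets $Y_i\cup\{x\}$ are connected, and $r$ has two distinct neighbors, one in each of these sets. Then $B$ has an admissible orientation with root $x$ in which no directed path avoiding $x$ leads from $Y_1$ to $r$ or from $r$ to $Y_2$. One may take $Y_2=\emptyset$ and any neighbor $r$ of $x$; every directed cycle then begins with $x\to r$.
\end{lemma}
\begin{proof}
We order each set $Y=Y_i$ so that every vertex has a neighbor that is later or equal to $x$, and a neighbor that is earlier or outside $Y\cup\{x\}$. Take a childless block of $B[Y\cup\{x\}]$, rooted at $x$. One of its nonroot vertices has a neighbor outside $Y\cup\{x\}$, since otherwise its root would be a cut vertex of $B$. Put that vertex first, remove it from $Y$, and repeat. The set $Y\cup\{x\}$ stays connected.

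List $Y_2$ backward, then $r$, then $Y_1$, and direct all edges among these vertices forward. Direct edges from $x$ to $Y_2$ and from $Y_1$ to $x$. Direct $x\to r$ if $x$ is the specified neighbor of $r$ in $Y_2\cup\{x\}$, and $r\to x$ if it is the one in $Y_1\cup\{x\}$. Then $B-x$ is acyclic, and each of its vertices has an entering and a leaving arc in $B$.
\end{proof}

Fix admissible orientations of all blocks. A \emph{circuit} is obtained as follows. Choose a directed cycle in a block of depth zero. At each nonroot vertex of a chosen cycle, optionally choose a directed cycle in one child block, and continue recursively. To \emph{run} the circuit, rotate the chosen cycles of even depth in one round and those of odd depth in a second round.

\begin{lemma}[Circuit digraph]\label{lem:circuit}
There is a digraph $\Delta$ on $V(H)$, with $\Delta-x$ acyclic and every vertex on a directed cycle, whose directed cycles are exactly the permutations produced by circuits. The cycle of a circuit arises from its cycle of depth zero by inserting, directly before each vertex, some vertices attached to it through deeper blocks.
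\end{lemma}
\begin{proof}
Start with the oriented blocks of depth zero, and treat the cut vertices $v\ne x$ in order of depth. If the child blocks of $v$ have odd depth, add them, replacing each arc $v\to c$ by arcs to $c$ from all current in-neighbors of $v$. If they have even depth, add them, replacing each arc $c\to v$ by arcs from $c$ to all current out-neighbors of $v$. The new directed cycles are old ones with a cycle $(v\,c_1\cdots c_l)$ of one child block spliced in, directly before or directly after $v$, respectively. The same splice results from performing $(v\,c_1\cdots c_l)$ after or before the old cyclic permutation, respectively.
\end{proof}

We identify circuits with directed cycles of $\Delta$.

\begin{lemma}[Tape]\label{lem:tape}
Suppose $xr$ is an edge, neither end is a cut vertex, and their block is oriented so that all circuits begin with $x\to r$. Call some of the arcs of that block leaving $r$ \emph{entries}. Let $Y$ consist of the vertices, other than $x$ and $r$, on circuits that use an entry. There is a sequence of $|Y|$ such circuits, called a \emph{tape}, with the following property. When any subsequence is run, each step delivers to $x$ a new pebble that started in $Y$. The deliveries are unaffected by moves outside $Y$ between steps.
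\end{lemma}
\begin{proof}
List $Y$ in a topological order of $\Delta-x$. For each $u$ in this order, take a circuit through $u$ that uses an entry. Before the step for $u$, the vertex $u$ and all later vertices of $Y$ hold undelivered pebbles of $Y$. The step advances some of these along a path from $u$ to $x$. It delivers one and preserves the invariant. Omitting the step also preserves it.
\end{proof}

\subsection{Four elementary facts}

\begin{lemma}[Central cycle]\label{lem:central}
For any nonnegative vertex weights, $H$ has a cycle $Z$ such that every component of $H-Z$ has at most half of the total weight. If $H$ is 2-connected, $Z$ can be chosen through a prescribed vertex $r$.
\end{lemma}
\begin{proof}
Suppose a component $K$ is too heavy. If $K$ has at least two neighbors on $Z$, they divide $Z$ into arcs. Replace an arc without $r$ in its interior by a path through $K$. If $K$ has one neighbor, take instead a cycle through that neighbor and $K$. The new cycle meets $K$ and contains all its neighbors. Any new heavy component intersects $K$, so it is a proper subset of $K$. Repeat.
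\end{proof}

\begin{lemma}[Splitting a list]\label{lem:list}
Suppose the items of a list carry red and blue weights. Either one item has more than $3/4$ of each color, or the list splits into a prefix and a suffix, one with at least $1/8$ of the red weight and the other with at least $1/8$ of the blue weight.
\end{lemma}
\begin{proof}
If the red and blue median items differ, split between them. If they agree and some color has $1/8$ of its weight strictly on one side of this item, split on that side. Otherwise the first alternative holds.
\end{proof}

\begin{lemma}[Local 3-cycle]\label{lem:site}
Let $aa'$ be an edge of a cycle $Z$, and let $t\notin Z$ be adjacent to $a$. Both 3-cycles on $\{t,a,a'\}$ have cost at most six in $H$.
\end{lemma}
\begin{proof}
If the component of $t$ in $H-Z$ has a neighbor on $Z-a$, then (F1) gives the transpositions $(a\,t)$ and $(a\,a')$. Otherwise some cycle through $at$ meets $Z$ only in $a$. The commutator of suitable rotations of the two cycles is a 3-cycle on $\{t,a,a'\}$.
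\end{proof}

Put $\beta(H)=\min_{e}b(H-e)$.

\begin{lemma}\label{lem:beta}
$s(H)\ge(\beta(H)-1)/3$.
\end{lemma}
\begin{proof}
Let $e=uv$ attain $g(H)$, and let $W$ be a largest 2-edge-component of $H-e$. The set $W$ meets some number $l$ of consecutive distance levels from $u$ in $H-e$. It cannot have just one vertex in each of two consecutive levels, so $|W|\ge l+\lfloor l/2\rfloor$. A shortest $u$--$v$ path misses at least $|W|-l\ge(|W|-1)/3$ vertices of $W$.
\end{proof}

\subsection{A bank across a large cut}

\begin{proposition}[Crossing in one subgraph]\label{prop:single}
There is a constant $c>0$ with the following property. Suppose $H$ is not a cycle, has $m$ vertices, and is colored red and blue, with $\sigma$ vertices in the smaller class. Then $H$ has a bank of cost $O(m^2/s(H))$ with at least $c\sigma-1$ triples meeting both colors.
\end{proposition}
\begin{proof}
We may assume that $\sigma$ exceeds a large constant.

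\emph{Tapes along a cycle.} Let $Z$ be a cycle of length $z$, with vertices numbered modulo $z$. For each component $K$ of $H-Z$, fix an edge $t_Ka_K$ with $t_K\in K$ and $a_K\in Z$. Add to $K$ a path $t_K,x,r$, and join $r$ to each vertex of $K$ that has an edge to $Z$ other than $t_Ka_K$. Fix one such edge at each of these vertices. The resulting graph is bridgeless and satisfies the hypotheses of Lemma~\ref{lem:tape}. We run its circuits in $H$ by closing them along a shorter arc of $Z$ from $a_K$ to the entering edge.

The two directions of this arc divide the entries into two sets. We obtain two tapes that together cover $K$. Each leaves untouched the $\lceil z/2\rceil-1$ vertices of $Z$ next to $a_K$ on the opposite side. Call these vertices \emph{guarded}. A pebble occupies $t_K$ just before its delivery. Given target pebbles outside $Z$, we retain one tape in each component and keep at least half of the targets.

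\emph{Sweeps.} Suppose $z\ge5$, and fix $\lfloor z/2\rfloor$ disjoint edges of $Z$, called \emph{slots}. Suppose initial portions of the tapes have been run. Let $U$ be a set of positions whose pebbles would be delivered within the next $u$ steps, counted over all tapes. Then for any $|U|$ slots there is a bank of cost $O(z+u)$ whose triples join the vertices of $U$ bijectively to these slots. We call it a \emph{sweep}.

To construct it, we may unite $O(1)$ banks and so assume that the slots lie in an arc of $\lceil z/2\rceil-1$ vertices. Assign consecutive groups of slots to the components in the order of the vertices $a_K$. Rotate $Z$ so that the pebbles of each group in turn occupy guarded vertices next to their $a_K$. The groups and the vertices $a_K$ both advance monotonically, so this takes $O(z)$ rounds. At the checkpoint for $K$, consider the following inner schedule. Run the tape until the next target is at $t_K$. Rotate $Z$ until the nearest unused pair of the group occupies $a_K$ and its guarded neighbor. Repeat these two operations. The unused pairs remain guarded, and Lemma~\ref{lem:site} applies to each triple. The inner schedules have total length $O(z+u)$. Apply Lemma~\ref{lem:insert} first to them and then to the outer rotations.

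In particular, one sweep proves the proposition if $z\ge5$, one color has at least $\sigma/16$ vertices on $Z$, and the other has at least $\sigma/16$ vertices outside $Z$. Call this the \emph{direct case}.

\emph{Case 1: some cycle has length at least $m/3$.} Let $Z$ be a shortest such cycle. We claim that $m-z\ge s(H)/10$. This is clear if $z\le0.9m$. Otherwise $Z$ is isometric, since a shortcut would give a shorter cycle of length at least $z/2$. All neighbors of a component $K$ then lie within distance $|K|+1$ of $a_K$ along $Z$. These arcs have at most $4(m-z)<z/2$ edges in total, so some edge $e$ of $Z$ lies in none. Every excursion through a component can be replaced by a path in $Z-e$ that is no longer. Hence $Z$ is a shortest cycle through $e$, and $s(H)\le m-z$.

Outside the direct case, both colors have at least $\sigma/3$ vertices on $Z$. Choose $\Omega(\sigma)$ slots containing a red vertex, and equally many other slots containing a blue vertex. Choose tapes covering at least $(m-z)/2$ vertices. Take a set $U$ of covered vertices, and form one sweep from $U$ to slots of the first kind and another to slots of the second kind. An element of the second sweep sends each vertex of $U$ to a blue vertex. The image of the first sweep under this element has triples on $Z$ that meet both colors. A union of $O(m/s(H))$ such banks, each of cost $O(m)$, uses all the chosen slots.

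\emph{Case 2: all cycles are shorter than $m/3$.} Take a central cycle $Z$ for unit weights. Apply Lemma~\ref{lem:list} to $Z$ and the components of $H-Z$. They split into two classes, one with $\sigma/8$ red vertices and the other with $\sigma/8$ blue vertices. Outside the direct case, we obtain tapes with $\Omega(\sigma)$ red targets, and tapes in other components with $\Omega(\sigma)$ blue targets. Order each kind by tape and then by delivery.

Suppose $z\ge5$. Process the targets in batches of $2k$ red and $k$ blue pebbles, where $k=\lfloor z/2\rfloor$ except in the last batch. Before each batch, advance the tapes past all earlier targets. Two sweeps, each rotated in the same direction, load the red pebbles into $k$ slots. A third sweep joins those slots to the blue pebbles. By conjugation we obtain a bank whose triples each consist of two red targets and one blue target. These banks have total cost $O(m)$, and Lemma~\ref{lem:insert} combines them.

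Suppose $z\le4$. Bring the next blue target to its vertex $t_{K'}$. Deliver the next red target to $Z$, and rotate it to a vertex guarded for the tape of the following red target. Bring that target to its vertex $t_K$. The 3-cycles of Lemma~\ref{lem:site} and their conjugates by rotations of $Z$ generate the alternating group on $Z\cup\{t_K,t_{K'}\}$, because their supports form a connected hypergraph. The three pebbles can therefore be rotated at constant cost. Repeat, and apply Lemma~\ref{lem:insert}.
\end{proof}

\section{Packing Independent Devices}\label{sec:packing}

From now on $G$ is universally routable. A \emph{device} is a connected vertex set $D$ together with some edges leaving it, called \emph{ports}, at most one at each vertex of $D$. The graph $D^+$ consists of $G[D]$ and a new vertex $r$ adjacent to the inner ends of the ports. The vertex $r$ represents the rest of $G$ and is not a cut vertex. A \emph{request} is a pair of ports, and a \emph{return path} for it joins their outer ends in $G-D$. A cycle of $D^+$ through $r$ determines a request.

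\begin{lemma}[Parallel execution]\label{lem:parallel}
Take disjoint devices, and in each $D^+$ take disjoint directed cycles. Suppose the cycles through $r$ have return paths that avoid all the devices, with at most $\lambda$ paths through any vertex. Then $\lambda+1$ rounds perform all these rotations correctly on the pebbles of the devices that do not move to $r$.
\end{lemma}
\begin{proof}
One round rotates the cycles avoiding $r$. Close the others by their return paths, take their sum, and cancel opposite arcs. This gives an Eulerian digraph with outdegrees at most $\lambda$ and no cycle of length two. After loops are added to make it regular, K\H{o}nig's theorem splits it into $\lambda$ rounds. A device vertex has at most one entering and one leaving arc, so the path in each device advances in exactly one of these rounds.
\end{proof}

We make no claim about pebbles outside the devices. When necessary, the reversal in Lemma~\ref{lem:insert} restores them.

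Call a vertex $v$ of a graph $\Gamma$ \emph{bypassable} if any two of its neighbors have distance at most $100L^3$ in $\Gamma-v$.

\begin{lemma}[Bypasses or paths]\label{lem:bypass}
Let $\Gamma$ be connected, with $M\le n$ vertices, of which $k$ are bypassable. Put $k'=k+M/L^2+1$. All but $O(k')$ vertices lie on $O(k')$ disjoint paths consisting of vertices of degree two in $\Gamma$.
\end{lemma}
\begin{proof}
Assume $M\ge3$, and take a spanning tree with the largest number $l$ of leaves. Consider a vertex $v$ at tree distance at least three from all vertices whose tree degree is not two. If $vu$ were a nontree edge, let $v,v',v''$ begin the tree path to $u$. Replacing $v'v''$ by $vu$ would increase the number of leaves. So $v$ has degree two in $\Gamma$. These vertices form $O(l)$ paths and include all but $O(l)$ vertices.

It remains to show that $l=O(k')$. Cut the tree of nonleaves into at most $M/L^2+1$ subtrees of diameter at most $2L^2$, by repeatedly removing a lowest subtree with at least $L^2$ vertices. Assign each leaf to the subtree of its parent. Scan the leaves while building a graph $\Sigma$ on the subtrees. Suppose a leaf $v$ has neighbors $u,u'$ whose subtrees are at distance more than $2L$ in $\Sigma$. Then join those subtrees in $\Sigma$, and mark $u,v,u'$. By (F4), at most $6(M/L^2+1)$ vertices are marked. Any two neighbors of an unmarked leaf are joined through at most $2L+1$ subtrees and $6L$ marked vertices. Every unmarked leaf is therefore bypassable.
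\end{proof}

Fix sets $S,S_1,S_2\subseteq V$, which may overlap, and an integer $w\ge10^4\tau$. For a positive integer $\varphi$, a \emph{$\varphi$-family} consists of disjoint connected sets, called \emph{parts}, each with at least $\varphi$ vertices of $S_1$ and at least $\varphi$ of $S_2$. Its \emph{value} is $\varphi$ times the number of parts. Given $\mu$, call a device \emph{$\varphi$-good} if it has the following properties.
\begin{enumerate}
\item[(D1)] $|D\cap S|\le\mu\varphi$.
\item[(D2)] Some 2-edge-component of $D^+$ has at least $\varphi/2$ vertices of each of $S_1,S_2$.
\item[(D3)] If $\varphi\ge w$, every $U\subseteq D$ with $|U|\ge\varphi/200$ has a port or has at least three neighbors in $D\setminus U$.
\end{enumerate}

\begin{theorem}[Packing]\label{thm:packing}
Suppose there is a $\varphi_0$-family with $\varphi_0\le w$ and value $\Phi\ge wL^5$. Put $\mu=C_0L|S|/\Phi$, where $C_0$ is a large absolute constant. Let $\nu\lesssim1$ and $1/\delta\lesssim1$, and suppose every $\varphi$-good device is given a list of at most $\nu\varphi$ requests. Then one of the following holds for some integer $\varphi\in[\varphi_0,2w]$.
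\begin{enumerate}
\item[(a)] There are $\Omega(\Phi/\varphi)$ disjoint connected bridgeless subgraphs $J$ of $G$. Each has at least $\varphi/2$ vertices of each of $S_1,S_2$, at most $\mu\varphi$ vertices of $S$, and $\beta(J)\ge\varphi/2$.
\item[(b)] There are $\gtrsim\Phi/\varphi$ disjoint $\varphi$-good devices, and return paths for all but at most $\delta\varphi$ requests of each. These paths avoid all the devices. Each vertex lies on $\lesssim w$ of them, counted with multiplicity. Equal requests receive the same path, or none.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The scale.} Choose $j$ maximal such that $\varphi=2^j\varphi_0\le2w$ and some $\varphi$-family has value at least $(1-1/L)^j\Phi$. Fix such a family, with $N$ parts. Since $j\le L$, we have $N\varphi\ge\Phi/4$ and $N\ge L^4$. Put
\[
 h=\frac{N\varphi}{wL^2}\le\frac{2N}{L^2},\qquad \eta=\frac{c_0}{L},
\]
where $c_0$ is a small absolute constant.

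\emph{An auxiliary graph.} Let $y$ be a positive weight function on $V$ with total at most two, and let $X=\{v:y(v)\ge1/h\}$. A part is \emph{light} if its weight is below $1/h$. Outside $X$ and the light parts, choose a maximal family of disjoint connected sets with weights in $[1/h,2/h)$. These sets and the light parts are the \emph{nodes}. The components left after deleting $X$ and the nodes are the \emph{links}. By maximality, each link has weight below $1/h$. There are at most $2h$ vertices in $X$, at most $2h$ parts that are not light, and at most $2h$ nodes that are not parts.

Let $W$ be a largest 2-edge-component of $G-X$. Let $\Gamma$ be the connected graph on the nodes in the component of $W$, where two nodes are adjacent if an edge or a link joins them. Call a part \emph{sound} if it is light and has $\varphi/2$ vertices of each of $S_1,S_2$ in $W$. By \eqref{eq:tau}, at most $2\tau h\le N\varphi/L^2$ vertices are outside $W$. Thus all but $O(N/L^2)$ parts are sound.

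A \emph{pocket} is a set $U\subseteq V\setminus X$ of at least $\varphi/200$ vertices that has at most two neighbors in $G-X$, taken together with those neighbors. We claim that
\begin{equation}\label{eq:pocket}
 \text{if $\varphi\ge w$, there are at most $h+2$ disjoint pockets.}
\end{equation}
Given $k$ of them, add their neighbors to $X$. A largest 2-edge-component of the remaining graph meets at most one of the sets $U$. Hence $(k-1)\varphi/200\le\tau(2h+2k)$, which proves the claim.

\emph{Few bypassable nodes give (a).} Suppose that, for some $y$, fewer than $2\eta N$ nodes are bypassable. By Lemma~\ref{lem:bypass}, all but $O(\eta N)$ parts lie on $O(\eta N)$ paths of sound parts of degree two. Merge consecutive parts in pairs, using a connecting link where needed. Different pairs use different links. This gives a $2\varphi$-family of value $(1-O(\eta))N\varphi\ge(1-1/L)N\varphi$. The choice of $j$ now forces $\varphi\ge w$.

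A \emph{string} is a sequence of between three and thirteen consecutive parts on one of these paths. Its \emph{region} consists of its parts and the links adjacent to its inner parts. Regions are connected, and disjoint strings have disjoint regions. In $G-X$, only the two end parts have neighbors outside the region. Call a string \emph{narrow} if deleting one edge separates its end parts within its region. Such an edge also separates the end parts of any string containing it.

If a string is not narrow, the vertices of $W$ in its inner parts lie in one 2-edge-component of its region. Indeed, the inner parts and their links form a connected set. A bridge separating two of these vertices lies within that set, and so has both end parts on one side. It would then be a bridge of $G-X$ separating two vertices of $W$.

Choose $N/20$ disjoint strings of thirteen parts. If the first six and the last six parts of one both form narrow strings, then its middle part lies in a pocket within its region. By \eqref{eq:pocket}, we obtain $\Omega(N)$ disjoint strings $P_1,\ldots,P_6$ that are not narrow. Let $J$ be the 2-edge-component of such a region containing $W\cap(P_2\cup\cdots\cup P_5)$. The substrings $P_1,P_2,P_3$ and $P_4,P_5,P_6$ give two disjoint connected bridgeless subgraphs of $J$, each of order at least $\varphi/2$. So $\beta(J)\ge\varphi/2$. At most $|S|/(\mu\varphi)\le4N/(C_0L)$ of these subgraphs contain too much of $S$. This proves (a).

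\emph{Routing the requests.} We may now assume that at least $2\eta N$ nodes are bypassable for every $y$. For a sound bypassable part $P$, let $D$ consist of $P$ and the links adjacent to no other node. Choose a port at every vertex of $D$ with a neighbor in $G-X-D$. For fixed $y$ these devices are disjoint.

Each satisfies (D2). A bridge of $D^+$ separating two vertices of $D$ is an edge of $G[D]$ with no port on one side, so it is a bridge of $G-X$ and cannot separate vertices of $W$. At most $4N/(C_0L)$ devices violate (D1), and at most $h+2$ violate (D3). Hence more than $\eta N$ are $\varphi$-good. The outer end of a port lies in a neighbor of $P$ in $\Gamma$, or in a link adjacent to such a neighbor. Every request thus has a return path through $O(L^3)$ nodes and links. Its weight is $O(L^3/h)$.

Start with $y\equiv1/n$, and repeat the following $\lfloor\eta N\rfloor$ times. Choose a good device from a part not chosen before, and route its requests as above. If $\lambda(v)$ of its paths contain $v$, multiply $y(v)$ by $1+\lambda(v)/\Lambda$, where $\Lambda=C_1(\nu+1)wL^5$. The total increase of weight is
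\[
 O\bigl(N\nu\varphi L^3/(h\Lambda)\bigr)=O(\nu wL^5/\Lambda)\le1
\]
for a large constant $C_1$. So the total weight stays at most two. Since $1+a\ge2^a$ for $0\le a\le1$, each vertex lies on at most $\Lambda(L+1)\lesssim w$ paths altogether.

\emph{Separating paths from devices.} Discard the devices whose parts are no longer light. At least $\eta N/2$ remain, and their parts were light throughout. Let $X^*$ be the final set $X$, which contains all earlier ones. The remaining devices are disjoint. Indeed, a later device is connected and avoids both the earlier set $X$ and the earlier part $P$. If it met a link of the earlier device, it would lie inside that link. This is impossible because it contains a light part.

A return path $Q$ meets $O(L^3)$ of the remaining parts. Divide $Q$ into its vertices in $X^*$ and the subpaths between them. If $Q$ meets a device but not its part, one of these pieces lies wholly in a link of that device. Thus $Q$ meets at most $O(L^3)+2|Q\cap X^*|$ devices. Summing over all requests gives at most
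\[
 O(L^3)N\nu\varphi+4h\Lambda(L+1)\le\kappa N\varphi
\]
incidences, for some $\kappa\lesssim1$. Keep each device independently with probability $\varepsilon=\eta\delta/(4\kappa)$. Withdraw every path that meets a kept device, and discard each device that loses more than $\delta\varphi$ paths. The expected number left is at least $\varepsilon\eta N/2-\varepsilon^2\kappa N/\delta=\varepsilon\eta N/4$. This proves (b).
\end{proof}

\section{Evacuating an Arbitrary Set}\label{sec:evac}

We now move a $1/L^{O(1)}$ fraction of the pebbles out of any set of at most $n/2$ vertices. The first lemma supplies a family for Theorem~\ref{thm:packing}. The second describes what one device does.

\begin{lemma}[Balanced parts]\label{lem:balanced}
If $S_1,S_2$ are disjoint and both have size $\sigma\ge1$, there is a $\varphi_0$-family with $\varphi_0\le\tau$ and value $\Omega(\sigma/L^3)$.
\end{lemma}
\begin{proof}
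Let $f(c)$ be the maximum flow with unit supplies on $S_1$, unit demands on $S_2$, and integer capacity $c$ at each vertex. It is the minimum of
\[
 c|X|+|S_1\cap V_2|+|S_2\cap V_1|
\]
over partitions $V=V_1\cup X\cup V_2$ with no $V_1$--$V_2$ edges. By \eqref{eq:tau}, one of the sets $V_i\cup X$ has at most $\tau|X|$ vertices. Hence $f(\lceil\tau\rceil)=\sigma$. Let $X_c$ be the middle set of a minimizer. By Menger's theorem we may take $|X_1|=f(1)$. Since $f(c+1)-f(c)\le|X_c|$, some $c\le\lceil\tau\rceil$ has $c|X_c|=\Omega(\sigma/L)$.

In an integral maximum flow, exactly $c$ paths pass through each vertex of $X_c$. They lie in $V_1$ before that vertex and in $V_2$ after it. Apply (F2) to their initial segments, with the vertices of $X_c$ as sinks. The trees contain $c$ starting vertices on average and $O(cL)$ at most. So $\Omega(|X_c|/L)$ of them contain at least $c/2$. Apply (F2) again to the reversed final segments at these sinks. Joining the two trees at each successful sink gives $\Omega(|X_c|/L^2)$ parts for $\varphi_0=\lceil c/2\rceil$.
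\end{proof}

\begin{lemma}[Evacuation in one device]\label{lem:evac}
Let $H$ be connected and bridgeless, with at most $n+1$ vertices. It may have a distinguished vertex $r$ that is not a cut vertex. Let $S\subseteq V(H)\setminus\{r\}$ satisfy $\varphi/2\le|S|\le(\nu-1)\varphi$, where $\nu\lesssim1$, and suppose at least $\varphi/2$ vertices lie outside $S\cup\{r\}$. Then there are a set $R\subseteq S$ with $|R|\le\varphi$ and a list of at most $\nu\varphi$ circuits with the following property.

Delete at most $\varphi/(\nu L^3)$ entries, deleting equal entries together. Pad the list with idle steps to a length $q\ge\nu\varphi$. Run $t$ independent uniformly chosen entries, where $t$ is uniform in $\{0,\ldots,t_0-1\}$ and $t_0=24qL(L+1)$. Then, in expectation, $\gtrsim\varphi$ pebbles of $R$ are outside $S$ and have never visited $r$.
\end{lemma}
\begin{proof}
\emph{The orientation.} Color $\lceil\varphi/2\rceil$ vertices of $S$ red and equally many vertices outside $S\cup\{r\}$ blue. We choose a base $x$, orientations, and sets $R$ and $R'$ containing at least one eighth of the red and blue vertices, such that
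\begin{equation}\label{eq:noleak}
 \Delta-x\text{ has no path from $R$ to $r$ and none from $r$ to $R'$.}
\end{equation}
If $r$ is absent, any choice works. Otherwise let $B$ be its block, and move the weight of each colored vertex to its attachment vertex in $B$. Take a cycle $Z$ of $B$ through $r$ that is central for the red weights. Assign each component of $B-Z$ to a neighbor on the path $Z-r$. List these components and the vertices of $Z-r$ in their order along the path, and apply Lemma~\ref{lem:list}.

An item with more than $3/4$ of both colors must be a vertex $x$. In that case use base $x$ and the colored vertices attached at $x$. Otherwise let $x$ be the position on $Z-r$ of the last item of the prefix. Let $Y_1$ and $Y_2$ be the unions of the items on the red and blue sides, with $x$ removed. Both sets $Y_i\cup\{x\}$ are connected, and they contain opposite ends of $Z-r$. Lemmas~\ref{lem:orient} and~\ref{lem:circuit} give \eqref{eq:noleak}.

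\emph{The list.} Call the vertices of $S\cup R'$ \emph{targets}. Repeatedly take a circuit containing the largest number $k$ of uncovered targets, assign these targets to it, and enter it $k$ times in the list. There is one entry per target. A target is \emph{lost} if its circuit is deleted. Let $\lambda(v)$ count the surviving entries through $v$. On any circuit, the $i$th last target to be covered was assigned to a circuit entered at least $i$ times. Hence
\begin{equation}\label{eq:harmonic}
 \sum_v\frac{q}{\lambda(v)}\le M:=q(L+1),
\end{equation}
where the sum is over the targets of one circuit that are not lost.

\emph{The motion.} Follow a pebble of $R$. Its \emph{first pass} lasts until it reaches $x$. Its \emph{second pass} starts there and ends when it next arrives at $x$ or $r$. By \eqref{eq:noleak}, it does not visit $r$ before then. Each pass follows part of a circuit, and a visit to $v$ lasts $q/\lambda(v)$ steps in expectation. Let $F$ count the times before $t_0$, during these passes, at which the pebble is outside $S$ or at a lost target. We claim that $\E F\ge q/(100\nu)$.

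If its initial vertex is on no surviving circuit, then $F=t_0$. Otherwise it almost surely completes both passes in the unending process. Let $k\le\nu\varphi$ be the number of surviving entries. They form a circulation, and all contain $x$. Thus the second pass visits $v\in R'$ with probability $\lambda(v)/k$. At least $\varphi/32$ vertices of $R'$ are not lost, so the second pass spends at least $q/(32\nu)$ steps on them in expectation. Let $p$ be the probability that the passes are unfinished at time $t_0$. By \eqref{eq:harmonic},
\[
 q/(32\nu)\le\E F+pM.
\]
From any state, the expected remaining time at targets that are not lost is at most $2M$. Applying Markov's inequality $3L$ times shows that this time exceeds $12LM=t_0/2$ with probability at most $n^{-3}$. Outside that event, unfinished passes give $F\ge t_0/2\ge M$. So $pM\le\E F+Mn^{-3}$, and the claim follows.

Sum over the at least $\varphi/16$ pebbles of $R$ and divide by $t_0$. At a uniform time, the expected count is $\Omega(\varphi/(\nu L^2))$. At most $\varphi/(\nu L^3)$ pebbles occupy lost targets at any time. Subtracting them proves the lemma.
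\end{proof}

\begin{proposition}[Selective evacuation]\label{prop:evac}
There is a constant $c_1$ with the following property. Every $S$ with $|S|\le n/2$ has disjoint subsets $E_1,\ldots,E_k$, each of size at most $\tau L^{c_1}$ and of total size at least $|S|/L^{c_1}$. For every $I\subseteq[k]$, some permutation of cost $\lesssim\tau$ sends $E_i$ out of $S$ for all $i\in I$ and fixes $E_i$ pointwise for all $i\notin I$.
\end{proposition}
\begin{proof}
Put $w=\lceil10^4\tau\rceil$. If $1\le|S|\le wL^9$, apply Lemma~\ref{lem:evac} to $H=G$ with $\varphi=|S|$, $\nu=2$, and $q=2|S|$. One group suffices.

Otherwise take $S_1=S$ and a disjoint set $S_2$ of the same size. Lemma~\ref{lem:balanced} supplies a family for Theorem~\ref{thm:packing}, with $\mu\lesssim1$. Put $\nu=\mu+1$ and $\delta=1/(\nu L^3)$. For a good device, apply Lemma~\ref{lem:evac} to the component in (D2), and list the requests of its circuits through $r$. In outcome (b), delete the circuits that receive no path. In outcome (a), apply the lemma to each subgraph $J$, with no vertex $r$ and no deletions.

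Run all these processes independently, with $q=\lceil2\nu w\rceil$ and a common uniform stopping time. In one step, the expected number of return paths through a vertex is $\lesssim w/q\le1$. By Chernoff's bound, with probability at least $1-n^{-2}$ this number is $\lesssim1$ at all vertices and times. Lemma~\ref{lem:parallel} then executes the processes in $\lesssim\tau$ rounds. The expected number of pebbles counted in Lemma~\ref{lem:evac} is $\gtrsim|S|$. Fix an outcome with both properties, and let $E_i$ be the counted pebbles of the $i$th device or subgraph. For a given $I$, run only the processes indexed by $I$. Their counted pebbles move as before, and the other groups are untouched.
\end{proof}

\begin{corollary}[Scrambling]\label{cor:scramble}
There is a random permutation $\pi$, always of cost $\lesssim\tau$, with $\Pr(\pi(u)=v)\ge1/(2n)$ for all $u,v$.
\end{corollary}
\begin{proof}
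Apply Lemma~\ref{lem:mix} to the permutations of Proposition~\ref{prop:evac}. Perform each $\pi_i$ zero, one, or two times, independently and uniformly.
\end{proof}

\section{Separating Pebbles in Parallel}\label{sec:sep}

Corollary~\ref{cor:scramble} moves each pebble to a nearly uniform position, but so does a random rotation of a cycle. To obtain banks, we need places where pebbles from different groups can be exchanged.

\subsection{Disjoint closures and the structure of a device}

\begin{lemma}[Disjoint closures]\label{lem:closure}
Take $N$ disjoint devices, each with at most three specified ports. Let $F$ be a subgraph of $G$ avoiding them, with the outer ends of each device's specified ports in one component of $F$. Suppose each vertex of $F$ is incident with at most $d$ edges of $F$ and at most $d$ specified ports. Then $\Omega(N/(dL))$ of the devices $D$ have trees $T_D$ in $G-D$ joining these outer ends, such that the sets $D\cup V(T_D)$ are disjoint.
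\end{lemma}
\begin{proof}
Treat each component of $F$ separately, and suppose it serves $k$ devices. If $k<20$, take one of them. Otherwise cut a spanning tree into pieces by repeatedly removing a lowest subtree incident with at least 30 specified ports. There are at most $k/10+1\le k/6$ pieces, each incident with $O(d)$ ports.

While at least $k/2$ devices remain, scan them and build a new graph on the pieces. If two pieces incident with a device are at distance more than $2L$, join them by an edge representing that device. By (F4), at most $k/3$ edges are added. So some device $D$ has its pieces already connected through $O(L)$ pieces and other remaining devices. Choose $T_D$ in their union. Remove all $O(dL)$ devices incident with the pieces used, and repeat.
\end{proof}

A \emph{junction} of a device consists of a vertex $x\in D$, a \emph{drain} path $x,x',\ldots,r$ in $D^+$ with $x'\in D$, and two tapes delivering to $x$. The tapes occupy disjoint sets outside the drain, and their circuits use the drain in place of the edge $xr$. In particular, $x$ and $r$ are joined by three internally disjoint paths, one beginning with $xx'$.

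\begin{lemma}[Two types of device]\label{lem:types}
Let $\varphi\ge w$, and let $D$ be $\varphi$-good for $S=S_1=S_2=V$. Then either $D^+$ has a connected bridgeless subgraph $J$ with at most three ports and $\beta(J)\ge\varphi/1000$, or $D$ has a junction whose tapes each have at least $\varphi/20$ steps.
\end{lemma}
\begin{proof}
Let $H$ be the component in (D2). It contains $r$. Otherwise a bridge would separate it from $r$, and the far side of that bridge, less its endpoint, would violate (D3). The graph $H-r$ is connected and has $m\ge\varphi/2$ vertices. Its 2-edge-components, which are also 2-edge-components of $G[D]$, form a tree $\mathcal T$. Every leaf of $\mathcal T$ has a port.

\emph{A heavy path.} Suppose some path of $\mathcal T$ contains at least $m/20$ vertices of $D$. Extend it to a maximal path and add one port at each end, taking two distinct ports if $\mathcal T$ is a single node. The resulting graph $J$ is bridgeless, and $|J|\ge\varphi/40$. We are done unless, for some edge $e$, all 2-edge-components of $J-e$ have fewer than $\varphi/1000\le|J|/25$ vertices.

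These components form a ring in $J$, with consecutive components joined by single edges. Remove the one containing $r$, and divide the others into three arcs, each with at least $|J|/4$ vertices. Every component of $G[D]-J$ attaches to $J-r$ by a single edge. Let $U$ be the middle arc together with the components attached to it. It has two neighbors in $D\setminus U$, so it has a port by (D3). Add to $J$ a path from the middle arc to $r$ through that port. After the deletion of any one edge, one of the outer arcs still lies in a single 2-edge-component. The new graph has three ports and $\beta\ge\varphi/160$.

\emph{No heavy path.} Now $\mathcal T$ is not a path. Let $W$ be a node of degree at least three nearest to a weighted centroid of $\mathcal T$. Call the components of $H-r-W$ \emph{branches}. Each has a port, is attached to $W$ by one bridge, and has at most $0.55m$ vertices. Together they have at least $0.95m$ vertices.

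Take a minimal tree through $W$ joining the branches, regarded as weighted leaves. It has a vertex $x$ of degree at least three such that each direction from $x$ has weight at most $0.55m$. To find $x$, suppress the vertices of degree two and keep walking into any heavier direction. Use a lightest direction for the drain. The other directions split into two groups of weight at least $m/10$ each: take them in decreasing order until the first group reaches $m/10$.

For each group, form the graph consisting of its branches, their ports, its tree edges, and an edge $xr$ representing the drain. This graph is bridgeless. An edge in a branch lies on a cycle of $H$, and if that cycle crosses the bridge, it can be closed instead through $x$ and $r$. The tree edges and ports lie on cycles of the latter kind. Neither $x$ nor $r$ is a cut vertex. Lemma~\ref{lem:tape}, with all ports as entries, supplies the tape.
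\end{proof}

\begin{proposition}[Exchange regions]\label{prop:regions}
Let $w$ be an integer with $10^4\tau\le w\le n/L^6$. There are disjoint sets $A_j$, each of size at least $w/1000$ and of total size $\gtrsim n$, with the following property. For every $S'\subseteq V$, some bank of cost $\lesssim w$ has at least $\sum_j\max\{c\sigma_j-1,0\}$ triples crossing $S'$. Here $\sigma_j=\min\{|A_j\cap S'|,|A_j\setminus S'|\}$, and $c>0$ is an absolute constant.
\end{proposition}
\begin{proof}
Apply (F3). If $|V_2|\ge n/2$, it contains $n/(6w)$ disjoint connected sets of size at least $w$. Otherwise \eqref{eq:tau} gives $|X|\ge n/(2\tau)$, and $V_1\cup X$ contains that many such sets. Thus $S=S_1=S_2=V$ has a $w$-family of value at least $n/6$.

Apply Theorem~\ref{thm:packing} with $\delta=1/100$ and $\nu=\mu+2$, using the following lists. For a good device, specify the ports of the subgraph $J$ from Lemma~\ref{lem:types}, or the ports of the three $x$--$r$ paths of its junction. Enter at most two requests connecting the specified ports, each $\varphi$ times. For a junction, also enter the request of every tape step.

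In outcome (a), take the vertex sets of the subgraphs $J$ as the sets $A_j$. They have order $\lesssim w$, and $s(J)=\Omega(w)$ by Lemma~\ref{lem:beta}. Proposition~\ref{prop:single} applies in all of them in parallel.

In outcome (b), the requests entered $\varphi$ times all receive paths. Since $\varphi\ge w$, each vertex lies on these paths for $\lesssim1$ devices. Lemma~\ref{lem:closure} gives disjoint closures for $\gtrsim n/w$ devices, and we take the closing trees minimal. Suppose at least half of these devices have the first type. A minimal tree turns $J$ into a subdivision of $J$ in $G$, which does not decrease $\beta$. The subdivisions are disjoint, so half of them have order $\lesssim w$. We finish as in outcome (a).

Otherwise keep the devices with junctions. Their closures give disjoint theta graphs. By (F1), any set of the edges $xx'$ can be transposed in three rounds. In each tape, retain $\lfloor\varphi/25\rfloor$ steps that have return paths. Let $A_j$ be the set of pebbles delivered by the retained steps of the first tape of device $j$.

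Color the pebbles according to membership in $S'$. Group the deliveries of the second tape into consecutive pairs. At least $|A_j|/4-1$ pairs contain its majority color. Match these in order with pebbles of the opposite color from the first tape. This gives at least $\sigma_j/2-1$ disjoint triples crossing $S'$. Interleave the two tapes so that the members $u,u',u''$ of each triple are delivered consecutively. Then $u,u'$ occupy the edge $xx'$ at one step, and $u',u''$ occupy it at the next.

Start each device after an independent uniform delay in $[\varphi]$. The expected number of return paths through a vertex at any step is $\lesssim w/\varphi\le1$. Chernoff's bound gives delays for which all these numbers are $\lesssim1$. By Lemma~\ref{lem:parallel}, the whole schedule takes $\lesssim w$ rounds. As in Lemma~\ref{lem:insert}, inserting transpositions and reversing the schedule performs any chosen one of $(u\,u')$, $(u'\,u'')$, or the identity on each triple. Two such passes perform any chosen 3-cycles.
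\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:lower} proves the lower bounds and the equivalence of the two forms. Put $T=\tau+g^2/s$. We verify the hypothesis of Theorem~\ref{thm:criterion} with banks of cost $\lesssim T$.

\emph{Large sets.} Let $n/10\le|S|\le n/2$, and put $w=\lceil\tau L^{2c_1+2}\rceil$. If $w>n/L^6$, then $n\lesssim\tau$. Proposition~\ref{prop:single}, applied to $G$, gives $\Omega(n)$ crossing triples at cost $O(n^2/s)$. This suffices because $n^2/s\le2n+4g^2/s$.

Otherwise take the sets $A_j$ of Proposition~\ref{prop:regions} and the groups $E_i\subseteq S$ of Proposition~\ref{prop:evac}. The union $E^*$ of the groups has at least $\delta n$ vertices, where $\delta=L^{-c_1}/10$. By Corollary~\ref{cor:scramble}, some $\pi$ of cost $\lesssim\tau$ satisfies
\[
 \sum_j|F_j|\ge\frac\delta2\sum_j|A_j|,\qquad\text{where }F_j=\pi(A_j)\cap E^*.
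\]
Call $j$ \emph{rich} if $|F_j|\ge\delta|A_j|/4$. The rich indices have $\sum|F_j|\gtrsim n$. By the choice of $w$, every group contains at most a $1/L$ fraction of any rich $F_j$.

Put each index $i$ into $I$ independently with probability $1/2$. By Chebyshev's inequality, with probability at least $1/2$ the chosen groups contain between one third and two thirds of a given rich $F_j$. Fix $I$ for which the rich sets with this property have total size $\gtrsim n$. Let $\rho$ be its permutation from Proposition~\ref{prop:evac}, and put $S'=(\rho\pi)^{-1}(S)$. For each of these indices, $A_j$ has at least $|F_j|/3$ vertices inside $S'$ and at least $|F_j|/3$ outside. Proposition~\ref{prop:regions} gives a bank of cost $\lesssim\tau$ with $\gtrsim n$ triples crossing $S'$. Its image under $\rho\pi$ is the required bank for $S$.

\emph{Small sets.} Let $1\le|S|<n/10$, and put $k=\lfloor n/(2|S|)\rfloor$. Take independent permutations $\pi_1,\ldots,\pi_k$ from Corollary~\ref{cor:scramble}. Their images of $S$ cover each vertex with probability at least $1-\exp(-k|S|/(2n))\ge1-e^{-1/5}>1/10$. Fix an outcome whose union has between $n/10$ and $n/2$ vertices. A bank of cost $\lesssim T$ has $\gtrsim n$ triples crossing this union. Each of them crosses one of the images, so some $\pi_i(S)$ is crossed by $\gtrsim n/k\ge|S|$ triples. Pull the bank back by $\pi_i$.

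Theorem~\ref{thm:criterion} now shows that every even permutation has cost $\lesssim T$. An odd permutation needs one further rotation, on an even cycle.
\end{proof}

\section{Further Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Minimum degree three guarantees an even cycle, so $G$ is universally routable. Let $Z$ be a shortest cycle through an edge $e$ attaining $g$. It has no chord, so each of its vertices has a neighbor outside it. An outside vertex has at most three neighbors on the shortest path $Z-e$ of $G-e$. Hence $g\le3s$ and $s\ge n/4$, which proves (1).

For (2), if $|X|\le k-2$, then $G-X$ is 2-connected and $n-b(G-X)=|X|$. Therefore $\tau\le n/(k-1)$. The lower bound is the example of \cite{MY}: join $K_k$ completely to two disjoint cliques of nearly equal order. Moving the $\Omega(n)$ pebbles of one side to the other takes $\Omega(n/k)$ rounds.

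For (3), fix $X$ and choose $W$ as in Proposition~\ref{prop:lowtau}. Each component $K$ of $G-X-W$ has at least $\max\{2,\gamma|K|\}$ leaving edges. At most one goes to $W$, so at least half go to $X$. Summing gives $n-|W|\le|X|+2d|X|/\gamma$. Thus $\tau\le1+2d/\gamma$.
\end{proof}

The last row of Table~\ref{tab:main} follows from the spectral estimate $\gamma\ge(d-\lambda)/2$. Filling vacancies with dummy pebbles extends all our upper bounds to every pebble count \cite{MY}. The example above needs $\Omega(p/k)$ rounds with $p$ pebbles, so the class maximum $\widetilde\Theta(n/k)$ holds at every fixed positive density.

\begin{remark}[Ordinary expansion is not enough]\label{rem:hub}
Attach a new leaf to every vertex of a 3-connected cubic expander, and join all the leaves to two further vertices. The resulting graph is bridgeless, has minimum degree three, and has vertex expansion bounded away from zero. Deleting the last two vertices turns all leaf edges into bridges. Hence $\tau\ge n/4$ and $\Rot(G)=\Omega(n)$. The 2-edge-components in the definition of $\tau$ cannot be replaced by components.
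\end{remark}

\section{Construction of Schedules and Open Questions}\label{sec:open}

\subsection{Makespan and computation}

Theorem~\ref{thm:main} bounds the number of rounds. Its proof uses flows, local improvements, greedy choices, and random sampling. We have not analyzed the time needed to construct the schedules, and we make no claim about the complexity of computing $\tau$.

\subsection{Extremal questions}

\paragraph{The logarithmic factor}
One logarithm is necessary. A bridgeless cubic expander has $\tau n/s=O(1)$ and diameter $\Omega(\log n)$. We do not know whether $\Rot(G)=O(\tau\log n+g^2/s)$ holds for every universally routable graph.

\paragraph{Connectivity}
Corollary~\ref{cor:main} determines the class maximum for $k$-connected graphs only up to logarithmic factors. The exact order may be $n/k$.

\paragraph{Vacancies}
Holes allow pebbles to cross bridges, so Proposition~\ref{prop:lowtau} does not extend unchanged to smaller pebble counts. A formula for every graph and every pebble count would also have to account for the number of holes and the lengths of paths of bridges.

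\end{document}
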